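\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\ISi}{\mathsf{I}\Sigma}
\newcommand{\Rfn}{\mathsf{Rfn}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\Prf}{\mathsf{Prf}}
\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\Stall}{\mathsf{Stall}}
\newcommand{\Term}{\mathsf{Term}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\BME}{\mathsf{BME}^-}
\newcommand{\imp}{\rightarrow}
\newcommand{\eqv}{\leftrightarrow}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\res}{{\upharpoonright}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Provable $n$-provability without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
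\maketitle

\begin{abstract}
Let $C^{n+1}_S(T)$ consist of the sentences whose $(n+1)$-provability in $S$ can be proved in $T$. Kolmakov and Beklemishev showed that, for $\Sigma^0_{n+2}$-regular $T$, this theory is a stage of a progression of iterated local reflection over $S$. We drop the regularity assumption and axiomatize $C^{n+1}_S(T)$ for every $T$. For each sound r.e.\ extension $T$ of $\ISi_{n+2}$ it is still a stage of such a progression, along a suitable elementary well-ordering. For some sound finite extension of $\ISi_{n+1}$ it is not a stage along any ordering. We find the exact boundary for every $n$: all sound r.e.\ extensions of a sound theory $U$ yield stages if and only if $U$, together with the $(n+1)$-consistency of $S$, proves an explicit termination schema. For $1$-provability this is the parameter free form of the bounded monotone enumeration principle.
\end{abstract}

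\section{Introduction}

A sentence is \emph{$n$-provable} in an arithmetical theory $S$ when it follows from $S$ and true $\Pi_n$-sentences. The predicate $[n]_S$ expressing this notion underlies polymodal provability logic and its applications to ordinal analysis (see~\cite{Bek05}). The sentences that a second theory $T$ recognizes as $n$-provable form the theory
$$C^n_S(T)=\{\phi\mid T\vdash[n]_S\phi\}.$$

Kolmakov and Beklemishev~\cite{KB} described such theories by means of the progressions $\Rfn^n(S)_\alpha$ of iterated local reflection. Given an elementary well-ordering, $T$ is \emph{$\Sigma^0_{n+2}$-regular} with ordinal $\alpha$ if it has the same $\Sigma_{n+2}$-theorems as $\Rfn^n_{\Sigma_{n+2}}(\EA)_\alpha$. Their main result \cite[Theorems 1 and 2]{KB} is that
$$C^{n+1}_S(T)\equiv\Rfn^n(S)_{1+\alpha}$$
for such $T$. Verifying the hypothesis amounts to an ordinal analysis of $T$. For $\PA$ and its standard fragments this was done by Beklemishev and Visser~\cite{BV}. The hypothesis is retained in the later work of Kolmakov~\cite{Kol}. Here we ask what is true without it.

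We first axiomatize $C^{n+1}_S(T)$ for an arbitrary $T$. One adds to $S$ local reflection with parameters that witness the $\Sigma_{n+2}$-theorems of $T$ (Theorem~\ref{th:all}). For a given ordering we then replace regularity by a necessary and sufficient condition (Theorem~\ref{th:crit}).

The main question is whether $C^{n+1}_S(T)$ always has the form $\Rfn^n(S)_\alpha$ for \emph{some} ordering. Let $S$ be sound. The answer is positive for every $\Sigma_{n+2}$-sound r.e.\ extension of $\ISi_{n+2}$; in fact, all these theories turn out to be regular. It is negative for an extension of $\ISi_{n+1}$ by one true sentence. Both facts follow from an exact description of the sound theories $U$ for which the answer is positive on all sound r.e.\ extensions of $U$ (Theorems~\ref{th:one} and~\ref{th:main}). For $n=0$ the condition is that $U+\langle1\rangle_S\top$ proves the schema
\begin{quote}
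a finitely branching tree that is enumerated without parameters, all children of a node appearing at once, is finite if its height is bounded.
\end{quote}
This is a parameter free form of the bounded monotone enumeration principle of Chong, Slaman and Yang~\cite{CSY}. With parameters, that principle is equivalent over $\ISi_1$ to the well-foundedness of $\omega^\omega$, by Kreuzer and Yokoyama~\cite{KY}. For general $n$ the nodes also carry ranks below $\omega^{\lfloor n/2\rfloor}$.

The orderings we construct depend on $T$, and their order types do not measure its strength. In this they resemble the orderings in the completeness theorems of Turing and Feferman, for which Pakhomov, Rathjen and Rossegger~\cite{PRR} obtained sharp bounds using jump inversion for linear orderings. Those theorems provide a stage that \emph{contains} a given sentence, whereas we need a stage that \emph{equals} a given theory. Our main tool, a translation of iterated reflection into termination statements, continues known connections between reflection and limit existence or parameter free transfinite induction \cite{BV,Ara,Fre}.

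Section 2 fixes the notation. Section 3 treats arbitrary theories $T$, and Section 4 gives the translation. Section 5 locates the boundary for $1$-provability, and Section 6 does so for all $n$.

\section{Preliminaries}

We use the language and the arithmetization of~\cite{KB}. A \emph{theory} is an r.e.\ extension of elementary arithmetic $\EA$, given by an elementary formula for its axioms, which provably include those of $\EA$. A theory such as $\mathsf{ZFC}$ is identified with its arithmetical part. We put $\ISi_0:=\EA$, $[0]_S:=\Box_S$ and, for $n>0$,
$$[n]_S\phi:=\exists z\,\exists p\,\bigl(\True_{\Pi_n}(z)\wedge\Prf_S(p,\gn{\True_{\Pi_n}(\bar z)\imp\phi})\bigr).$$
The pair $(z,p)$ is a \emph{witness}; for $n=0$ a witness is just a proof. We write $\langle n\rangle_S$ for $\neg[n]_S\neg$.

The following facts are standard (see~\cite{Bek05}). Provably in $\EA$, the predicate $[n]_S$ satisfies L\"ob's conditions and is $\Sigma_{n+1}$-complete, also for formulas with parameters. For $n>0$ we have $\ISi_n\equiv\EA+\langle n+1\rangle_\EA\top\equiv\EA+\RFN_{\Sigma_{n+1}}(\EA)$. Finally, for any formula $A$,
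\begin{equation}\label{eq:num}
\EA\vdash A(0)\wedge\forall b\,(A(b)\imp A(b+1))\quad\Longrightarrow\quad\EA\vdash\forall b\,\Box_\EA A(\bar b).
\end{equation}

We fix $n\geqslant0$ and $S$, and abbreviate
$$C(T):=C^{n+1}_S(T),\qquad W:=\langle n+1\rangle_S\top.$$
Since $W$ implies $\ISi_n$, and $\neg W$ implies every sentence $[n+1]_S\phi$,
\begin{equation}\label{eq:W}
C(T)\equiv C(T+\ISi_n)\equiv C(T+W).
\end{equation}

An \emph{elementary linear ordering} is an elementary relation $\prec$ that $\EA$ proves to be a linear ordering of an elementary domain. It is an \emph{elementary well-ordering} if it is well-founded in $\mathbb N$. Along any elementary linear ordering the fixed point lemma defines theories $S^\alpha=\Rfn^n(S)_\alpha$ such that, provably in $\EA$, the axioms of $S^\alpha$ are those of $S$ and the sentences
$$[n]_\gamma\psi\imp\psi\qquad(\gamma\prec\alpha),$$
where $[n]_\gamma$ stands for $[n]_{S^\gamma}$ (see~\cite{Bek03}). Restricting $\psi$ to $\Gamma$ throughout gives $\Rfn^n_\Gamma(S)_\alpha$. We call a theory a \emph{stage} if it is deductively equivalent to $S^\alpha$ for some element $\alpha$ of some elementary linear ordering.

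\section{Provable $n$-provability in an arbitrary theory}

The first lemma adds a parameter to the model-theoretic argument of \cite[Section 6]{KB} and \cite[Section 3]{Kol}.

\begin{lemma}\label{lm:K}
Let $\pi(x)\in\Pi_{n+1}$ and $\EA+\exists x\,\pi(x)\vdash[n+1]_S\phi$. Then $S\vdash\forall x\,(\pi(x)\wedge R(x)\imp\phi)$ for some formula $R(x)$ of the form $\bigwedge_{i<k}([n]_S\psi_i(\bar x)\imp\psi_i(x))$.
\end{lemma}
\begin{proof}
Let $M\models S$, and let $c\in M$ satisfy $\pi(c)$ and all formulas $[n]_S\psi(\bar c)\imp\psi(c)$. By compactness it suffices to show $M\models\phi$. Let $K$ be the substructure of elements that are $\Sigma_{n+1}$-definable from $c$. Then
\begin{equation}\label{eq:K}
M\models[n]_S\psi(\bar a)\imp\psi(a)\quad\text{for all $a\in K$ and all $\psi$.}
\end{equation}
Indeed, if $\eta(x,c)\in\Sigma_{n+1}$ defines $a$, then $[n]_S\psi(\bar a)$ implies $[n]_S\exists x\,(\eta(x,\bar c)\wedge\psi(x))$, and reflection at $c$ gives $\psi(a)$.

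Next we show $K\prec_{\Sigma_{n+1}}M$. Suppose $M\models\delta(b,a)$ with $\delta\in\Pi_n$ and $a\in K$; we need such a $b$ in $K$. For $n=0$ take the least one. For $n>0$ write $\delta(y,a)$ as $\forall v\,\neg\theta(y,v,a)$ with $\theta\in\Pi_{n-1}$, and put
$$B(y,a):=\exists w\,\forall y'<y\;\theta(y',(w)_{y'},a),\qquad\delta^*(y,a):=\delta(y,a)\wedge B(y,a).$$
The formula $\delta^*$ is $\Sigma_{n+1}$ and holds of at most one $y$. Applying \eqref{eq:num} to $\forall a\,(\exists y\,\delta^*(y,a)\vee B(b,a))$, we get $\Box_S(\delta(\bar b,\bar a)\imp\exists y\,\delta^*(y,\bar a))$ in $M$. Hence $[n]_S\exists y\,\delta^*(y,\bar a)$, and by \eqref{eq:K} the formula $\delta^*$ defines the required element.

It follows that $K\models\EA+\pi(c)$, so $[n+1]_S\phi$ has a witness $(z,p)$ in $K$. It remains a witness in $M$. Now \eqref{eq:K}, applied to $\True_{\Pi_{n+1}}(z)\imp\phi$, yields $M\models\phi$.
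\end{proof}

\begin{theorem}\label{th:all}
Let $T$ be any theory. Let $\mathcal A$ be a set of $\Pi_{n+1}$-formulas such that the sentences $\exists x\,\pi(x)$, $\pi\in\mathcal A$, axiomatize the $\Sigma_{n+2}$-theorems of $T$ over $\EA$. Then $C^{n+1}_S(T)$ is axiomatized over $S$ by the sentences
$$\exists x_1\dots\exists x_m\Bigl(\bigwedge_{l=1}^m\pi_l(x_l)\wedge\bigwedge_{i<k}\bigl([n]_S\psi_i(\bar x_1,\dots,\bar x_m)\imp\psi_i(x_1,\dots,x_m)\bigr)\Bigr),$$
where $m,k\geqslant0$, $\pi_l\in\mathcal A$ and the $\psi_i$ are arbitrary.
\end{theorem}
\begin{proof}
Argue in $T$ and choose $x_l$ with $\pi_l(x_l)$. Each $\pi_l(\bar x_l)$ is $(n+1)$-provable. So is each of the $k$ implications: either its conclusion is $n$-provable, or the negation of its premise is a true $\Pi_{n+1}$-sentence. Thus the displayed sentences belong to $C(T)$. The converse follows from Lemma~\ref{lm:K} by coding tuples.
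\end{proof}

For $\mathcal A=\emptyset$ this is the equivalence $C(\EA)\equiv S+\Rfn^n(S)$ of~\cite{KB}.

We next determine how much of $T$ can be recovered from $C(T)$. Call a $\Pi_{n+1}$-formula $\pi(y)$, and also the sentence $\exists y\,\pi(y)$, \emph{monotone} if $\EA\vdash y\leqslant y'\wedge\pi(y)\imp\pi(y')$. Write $\True_{\Pi_{n+1}}(z)$ as $\forall v\,\delta(z,v)$ with $\delta\in\Sigma_n$, and put
$$P_\phi(y):=\forall w\,\exists z,p\leqslant y\,\bigl(\Prf_S(p,\gn{\True_{\Pi_{n+1}}(\bar z)\imp\phi})\wedge\delta(z,(w)_z)\bigr).$$
This formula is monotone, and it holds whenever $[n+1]_S\phi$ has a witness with $z,p\leqslant y$. Part (ii) below is a variant of the Friedman--Goldfarb--Harrington theorem for $n$-provability (cf.\ \cite{Joo,Kol}).

\begin{lemma}\label{lm:FGH}
\begin{itemize}
\item[(i)] $\EA$ proves $\forall y\,\Box_S(P_\phi(\bar y)\imp\phi)$ and $[n+1]_S\phi\eqv\exists y\,P_\phi(y)$.
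\item[(ii)] For every monotone $\pi$ there is a sentence $\rho$ such that
$$\EA\vdash\exists y\,\pi(y)\imp[n+1]_S\rho,\qquad\EA+W\vdash\forall y\,(P_\rho(y)\imp\pi(y)).$$
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:num}, for each $y$ the theory $S$ proves that some $w$ lists a counterexample to every false $\Pi_{n+1}$-sentence $z\leqslant\bar y$. Using this $w$ and distinguishing cases on $z,p\leqslant y$, it derives $\phi$ from $P_\phi(\bar y)$. The equivalence follows, since $P_\phi(y)$ implies $[n+1]_SP_\phi(\bar y)$.

(ii) Take $\rho$ with $\EA\vdash\rho\eqv\exists x\,(\pi(x)\wedge\neg P_\rho(x))$. Then $\pi(\bar y)$ implies $\rho\vee P_\rho(\bar y)$ and hence, by (i), it implies $\rho$ in $S$. This gives the first claim. If $P_\rho(y)\wedge\neg\pi(y)$, then this $\Sigma_{n+2}$-fact is $(n+1)$-provable, and by monotonicity it refutes $\rho$. Since also $[n+1]_S\rho$, we get $\neg W$.
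\end{proof}

Together with \eqref{eq:W} this gives the following.

\begin{corollary}\label{cor:faith}
$C(T)\subseteq C(T')$ if and only if every monotone sentence provable in $T+W$ is provable in $T'+W$.
\end{corollary}

\section{Iterated reflection and termination}

Let $X_0=\emptyset$, and for $k>0$ let $X_k$ be the set of true $\Sigma_k$-sentences, viewed as a binary sequence. There is a $\Sigma_{n+1}$-formula $\Seg(s)$ saying that $s$ is an initial \emph{segment} of $X_n$; it asks for a sequence of witnesses to the positive entries of $s$. Provably in $\EA$, the segments form a chain that contains the empty string and is closed under taking prefixes. In $\ISi_n$ there are segments of all lengths, and each $\Sigma_{n+1}$-formula is equivalent to one of the form $\exists t\,\theta(X_n\res t)$ with $\theta$ elementary.

A \emph{forest} $D$ is given by a nonempty finite set of \emph{roots} and a Turing machine with an oracle tape and no input. Initially the roots are the only nodes, and they are \emph{open}. From time to time the machine makes a \emph{move}: it closes an open node and gives it a finite, possibly empty, set of new open children. In an \emph{$\alpha$-forest} the nodes carry labels from a given elementary linear ordering. The roots have fixed labels $\prec\alpha$, and a child must have a smaller label than its parent. Illegal moves are ignored, so these conditions hold provably in $\EA$.

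Let $D(s)$ be the state after $|s|$ steps with $s$ on the oracle tape, and let $D_t:=D(X_n\res t)$. We put
$$\Stab_D(y):=\forall s\,\bigl(\Seg(s)\wedge|s|\geqslant y\imp D(s)=D(s\res y)\bigr),\qquad\Term(D):=\exists y\,\Stab_D(y).$$
The sentence $\Term(D)$, read ``$D$ terminates'', is monotone. The schema $\Fin(\alpha)$ consists of the sentences $\Term(D)$ for all $\alpha$-forests $D$.

We often describe a forest as simulating others. Simulating $t$ steps takes elementary time. The machine may also pause for a search that provably succeeds, but only at the start or in order to make a move. Then $\ISi_n$ proves that, if the simulating forest terminates, such pauses eventually cease and the simulation passes through all steps. In particular, finitely many $\alpha$-forests can be merged into one whose termination implies theirs in $\ISi_n$.

In this section $\alpha$ has at least one predecessor.

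\begin{lemma}\label{lm:upper}
If $S^\alpha\vdash\phi$, then there are an $\alpha$-forest $D$ and a term $f$ such that
$$\ISi_n\vdash\forall t\,\bigl(\Stab_D(t)\imp P_\phi(f(t))\bigr).$$
\end{lemma}
\begin{proof}
Each node stands for an axiom $[n]_\gamma\psi\imp\psi$ and has label $\gamma$. The roots are the reflection axioms of a fixed proof of $\phi$; we may assume there is at least one. The machine searches for an open node together with a witness $(z,p)$ of its premise $[n]_\gamma\psi$. On finding one, it closes the node, creates a child for each reflection axiom of $S^\gamma$ used in $p$, and searches again.

Argue in $\ISi_n$ and assume $\Stab_D(t)$. Then the premise is false at every open node of $D_t$, and the recorded $z$ is true at every closed node. This is expressed by a true $\Pi_{n+1}$-sentence $\theta$ about the numeral of the data recorded by time $t$. In $S+\theta$ we derive the axioms at all nodes, in the reverse order of their creation. At an open node the premise is refuted. At a closed node we obtain $\psi$ from $z$, the proof $p$ and the axioms at the children. Thus $S\vdash\theta\imp\phi$. The resulting witness of $[n+1]_S\phi$ is elementary in these data, so it is bounded by a term $f(t)$.
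\end{proof}

\begin{lemma}\label{lm:lower}
If $D$ is an $\alpha$-forest and $\ISi_n+\Term(D)\vdash[n+1]_S\phi$, then $S^\alpha\vdash\phi$.
\end{lemma}
\begin{proof}
By \eqref{eq:W} and Lemma~\ref{lm:K},
\begin{equation}\label{eq:R}
S\vdash\forall t\,(\Stab_D(t)\wedge R(t)\imp\phi),
\end{equation}
where $R(t)$ is the conjunction of reflection for $k$ formulas $\psi_i(t)$. Put $Q^0\chi:=\chi$, $Q^{l+1}\chi:=\chi\vee[n]_SQ^l\chi$ and $Q:=Q^k$. We use the counting argument familiar from Goryachev's theorem (cf.~\cite{Bek05}). Provably in $\EA$, for all $s,t$ and $\chi$,
\begin{equation}\label{eq:Q}
S\vdash\Seg(\bar s)\wedge R(\bar t)\imp\chi\quad\Longrightarrow\quad S\vdash\Seg(\bar s)\imp Q\chi.
\end{equation}
To see this, let $A_m$ say that at least $m$ of the sentences $\psi_i(\bar t)\wedge[n]_S\psi_i(\bar t)$ hold. We show $S\vdash\Seg(\bar s)\wedge A_{k-l}\imp Q^l\chi$ by induction on $l\leqslant k$. For $l=0$, note that $A_k$ implies $R(\bar t)$. For the step, assume $\Seg(\bar s)\wedge A_{k-l-1}\wedge\neg\chi$. Then $R(\bar t)$ fails, so some $\psi_i(\bar t)$ is false and $n$-provable. Hence at least $k-l$ of them are $n$-provable. This gives $[n]_S(\Seg(\bar s)\wedge A_{k-l})$ and therefore $[n]_SQ^l\chi$.

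Let $N(\gamma,i)$ be the $\Sigma_{n+1}$-formula saying that, for some segment $s$, the state $D(s)$ has at least $i$ closed nodes with labels $\succeq\gamma$. We prove in $\EA$ that
\begin{equation}\label{eq:Lob}
\forall\gamma\,\forall i\,\bigl(N(\gamma,i)\imp[n]_\gamma Q(\phi\vee N(\bar\gamma,\overline{i+1}))\bigr).
\end{equation}
By L\"ob's theorem we may assume that \eqref{eq:Lob} is provable in $\EA$. Let $s$ witness $N(\gamma,i)$, let $t=|s|$, and let $\chi$ be $\phi\vee N(\bar\gamma,\overline{i+1})$. By $\Sigma_{n+1}$-completeness it suffices to show $S^\gamma\vdash\Seg(\bar s)\imp Q\chi$. Note that $\Seg(\bar s)\wedge\neg\chi$ implies that no node with label $\succeq\gamma$ is closed after time $t$.

\emph{Case 1: $D(s)$ has no open node with label $\prec\gamma$.} Then $\Seg(\bar s)\wedge\neg\chi$ implies $\Stab_D(\bar t)$, and we apply \eqref{eq:R} and \eqref{eq:Q}.

\emph{Case 2: otherwise.} Let $\beta$ be the largest label $\prec\gamma$ of an open node, and let $m$ be the number of nodes of $D(s)$. Then $\Seg(\bar s)\wedge\neg\chi$ implies that all later nodes have labels $\prec\beta$, whence $\neg N(\bar\beta,\overline{m+1})$. On the other hand, $S^\gamma$ contains reflection for $[n]_\beta$, and hence for $[n]_S$. So it proves $[n]_\beta Q\xi\imp\xi$ for every sentence $\xi$. By the assumed provability of \eqref{eq:Lob}, it proves
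$$N(\bar\beta,\bar l)\imp\phi\vee N(\bar\beta,\overline{l+1})\qquad(l\leqslant m).$$
It also proves $N(\bar\beta,0)$. Concatenating these proofs, we get $S^\gamma\vdash\Seg(\bar s)\imp\chi$, and $\chi$ implies $Q\chi$.

This proves \eqref{eq:Lob}. Now repeat Case 2 externally, with $\gamma=\alpha$, $i=0$ and $s$ empty. We obtain $S^\alpha\vdash\phi\vee N(\bar\alpha,1)$, and $\EA$ refutes $N(\bar\alpha,1)$.
\end{proof}

\begin{theorem}\label{th:crit}
Let $T$ be any theory and $\alpha$ a non-minimal element of an elementary linear ordering.
\begin{itemize}
\item[(i)] $S^\alpha\equiv C(\EA+\Fin(\alpha))$.
\item[(ii)] $S^\alpha\subseteq C(T)$ if and only if $T+W\vdash\Fin(\alpha)$.
\item[(iii)] $S^\alpha\equiv C(T)$ if and only if $T+W$ and $\EA+\Fin(\alpha)+W$ prove the same monotone sentences.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) follows from Lemmas~\ref{lm:upper}, \ref{lm:lower} and \ref{lm:FGH}(i), together with \eqref{eq:W}. The other parts follow from (i) and Corollary~\ref{cor:faith}.
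\end{proof}

\section{Provable $1$-provability without regularity}

From now on $S$ is sound. Then $C(T)\supseteq S+\Rfn^n(S)$ is stronger than $S$, so $C(T)\equiv S^\alpha$ implies that $\alpha$ is non-minimal. The three lemmas of this section hold for all $n$; only the theorem assumes $n=0$.

Roots have \emph{depth} $0$. The \emph{height} $H_D(t)$ is the number of depths that occur in $D_t$. We write $E\sqsubseteq D$ for the sentence $\forall s\,\exists t\;H_E(s)\leqslant H_D(t)$. The first lemma shows that a labelled forest controls all forests that are no higher than it.

\begin{lemma}\label{lm:height}
If $D$ is an $\alpha$-forest and $E$ is any forest, then $\ISi_n+\Fin(\alpha)\vdash E\sqsubseteq D\imp\Term(E)$.
\end{lemma}
\begin{proof}
We build an $\alpha$-forest $F$ that simulates $D$ and $E$ in parallel and contains a copy of $D$. Let $b_l$ be the largest label at depth $l$ in the part of $D$ simulated so far; clearly $b_{l+1}\prec b_l$. Each open node of $E$ at depth $l$ will have an open \emph{representative} in $F$ with label $b_l$. The roots of $E$ are represented by additional roots.

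Suppose a move of $D$ closes $v$ and increases $b_l$. The new $b_l$ is below the label of $v$. So we can give the copy of $v$ additional children with this label, one for each open node of $E$ at depth $l$. They become the new representatives, and the old ones stay open forever.

A move of $E$ is postponed, and the simulation of $E$ suspended, as long as it would make $E$ higher than the simulated part of $D$. When the move is executed, at a node of depth $l$, we close the representative of that node. Its children, labelled $b_{l+1}$, represent the new nodes of $E$.

Assume that $F$ terminates. Then the simulated part of $D$ reaches its final height. If $E\sqsubseteq D$, no move of $E$ is postponed after that. Each move of $E$ causes a move of $F$, so $E$ terminates.
\end{proof}

Call a theory $U$ \emph{stage-closed} if $C(U+\chi)$ is a stage for every true $\Sigma_{n+2}$-sentence $\chi$. For such $U$ each true monotone sentence is tied to a labelled forest. The next lemma lets two sentences refer to their own forests.

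\begin{lemma}\label{lm:fix}
Let $U$ be stage-closed. Consider triples $(D^1,D^2,f)$, where $D^i$ is an $\alpha_i$-forest, given with its own ordering, and $f$ is a term. Suppose that to each triple we effectively assign, for $i=1,2$, a $\Pi_{n+1}$-formula $\pi_i(y)$ that is monotone provably in $\ISi_n$, and a theorem $\tau_i$ of $\ISi_n+\Fin(\alpha_i)$. Then there is a triple for which $U+W$ proves
\begin{equation}\label{eq:fix}
\forall t\,\bigl(\Stab_{D^i}(t)\imp\pi_i(f(t))\bigr)\qquad\text{and}\qquad\exists y\,\pi_i(y)\imp\tau_i\qquad(i=1,2).
\end{equation}
\end{lemma}
\begin{proof}
We define $\pi_1^*,\pi_2^*$ by simultaneous diagonalization. A \emph{certificate} consists of a triple, the associated $\pi_i,\tau_i$, and $(U+W)$-proofs of \eqref{eq:fix} with $\pi_i^*$ in place of $\pi_i$. It includes the computations and proofs needed to check these data, so being a certificate is elementary. Using $\True_{\Pi_{n+1}}$, let $\pi_i^*(y)$ say:
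\begin{quote}
if $q$ is the least certificate, then the formula $\pi_i$ listed in $q$ is true of all $y'\geqslant y$.
\end{quote}
These formulas are monotone.

Suppose there is no certificate. Then the sentences $\chi_i:=\exists y\,\pi_i^*(y)$ are true, so $C(U+\chi_i)\equiv S^{\alpha_i}$ for suitable orderings. The sentence $\rho_i$ given by Lemma~\ref{lm:FGH}(ii) for $\pi_i^*$ is thus provable in $S^{\alpha_i}$. Lemma~\ref{lm:upper} yields $D^i$ and $f$ with $\EA+W\vdash\Stab_{D^i}(t)\imp\pi_i^*(f(t))$; by monotonicity one $f$ serves both $i$. By Theorem~\ref{th:crit}(ii), $U+W+\chi_i$ proves $\Fin(\alpha_i)$, and hence the $\tau_i$ of this triple. These data form a certificate, a contradiction.

So there is a least certificate, and $\EA$ proves that it is the least. For its triple we have $\ISi_n\vdash\pi_i^*(y)\eqv\pi_i(y)$, which gives \eqref{eq:fix}.
\end{proof}

The first application recovers the induction that we shall need.

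\begin{lemma}\label{lm:conv}
Let $U$ be stage-closed, and let $g(t)$ be a parameter free elementary function of $X_n\res t$ that is nondecreasing provably in $\ISi_n$. Then $U+W$ proves that, if $g$ is bounded, it is eventually constant.
\end{lemma}
\begin{proof}
Given a triple, define a forest $E$ that copies $D^1$ and follows $g$. It starts with $f(0)$ extra roots, called counters. When $D^1$ closes a node at time $t$, the copy of this node gets $f(t)$ further counters as children. Whenever $g$ increases, $E$ closes an open counter from the latest batch, if there is one, and gives it no children. The height of $E$ exceeds that of the copied part of $D^1$ by at most one. Apply Lemma~\ref{lm:fix} to
\begin{align*}
\pi_1(y)&:=\forall s\;g(s)\leqslant y,&\tau_1&:=\Term(D^1)\wedge(D^2\sqsubseteq D^1\imp\Term(D^2)),\\
\pi_2(y)&:=\forall s\;H_{D^1}(s)<H_{D^2}(y),&\tau_2&:=(E\sqsubseteq D^2\imp\Term(E)).
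\end{align*}
The $\tau_i$ are admissible by Lemma~\ref{lm:height}.

Argue in $U+W$ and let $g$ be bounded. Then $\tau_1$ holds. If $\exists y\,\pi_2(y)$ failed, we would have $D^2\sqsubseteq D^1$, hence $\Term(D^2)$, and hence $\exists y\,\pi_2(y)$ by \eqref{eq:fix}. So $\exists y\,\pi_2(y)$ holds. This gives both $\tau_2$ and $E\sqsubseteq D^2$, so $E$ terminates.

Let $t$ be the time of the last move of $D^1$, or $0$ if there is none. By \eqref{eq:fix}, $g$ is bounded by $f(t)$. So the last batch of counters suffices, and every later increase of $g$ causes a move of $E$. Therefore $g$ is eventually constant.
\end{proof}

For $n=0$ let $\BME_0$ be the schema
$$\exists h\,\forall t\;H_E(t)\leqslant h\ \imp\ \Term(E),\qquad E\text{ a forest}.$$

\begin{theorem}\label{th:one}
For sound $S$ and $U$ the following are equivalent.
\begin{itemize}
\item[(i)] $U+\langle1\rangle_S\top\vdash\BME_0$.
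\item[(ii)] For every $\Sigma_2$-sound $T\supseteq U$ we have $C^1_S(T)\equiv\Rfn(S)_\alpha$ for some elementary well-ordering and some $\alpha$ of order type $\omega$.
\item[(iii)] $C^1_S(U+\chi)$ is a stage for every true $\Sigma_2$-sentence $\chi$.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). We set up the construction for arbitrary $n$, as it is used again below. Let $p$ range over the $T$-proofs of $\Sigma_{n+2}$-sentences $\sigma_p$. For a fixed elementary $\theta$, each $\sigma_p$ is equivalent in $\ISi_n$ to $\exists x\,\forall t\,\theta(p,x,X_n\res t)$. The forest $G_p$ has one root and tries $x=0,1,\dots$ in turn. When it finds a $t$ refuting the current $x$, it closes its open node, gives it one child and passes to $x+1$. Thus $\ISi_n$ proves
\begin{equation}\label{eq:G}
\Term(G_p)\imp\sigma_p\qquad\text{and}\qquad\sigma_p\imp\text{``the height of $G_p$ is bounded''}.
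\end{equation}
Let $L_p$ be the set of times, including $0$, at which $G_p$ creates a node, ordered in reverse. It is finite, because $\sigma_p$ is true.

For $n=0$ the orderings $L_p$ are elementary uniformly in $p$. Take their ordered sum over all $p$ and add a top element $\alpha$. This is an elementary well-ordering in which $\alpha$ has type $\omega$. Labelling each node by its time of creation makes $G_p$ an $\alpha$-forest. If $\phi\in C(T)$, then $[1]_S\phi$ is some $\sigma_p$, so $S^\alpha\vdash\phi$ by \eqref{eq:G} and Lemma~\ref{lm:lower}.

Conversely, let $D$ be an $\alpha$-forest. Its roots are fixed, so all its labels provably lie in a fixed finite list of summands. By \eqref{eq:G} and (i), $T+W$ proves that these summands are finite. Hence it proves that $D$ has bounded height and, by (i) again, that $D$ terminates. Theorem~\ref{th:crit}(ii) gives $S^\alpha\subseteq C(T)$.

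(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). Fix a forest $E$ and write $H_i$ for $H_{D^i}$. Apply Lemma~\ref{lm:fix} to
\begin{equation}\label{eq:game}
\begin{aligned}
\pi_1(y)&:=\forall s\;\min(H_E(s),H_2(s))\leqslant H_1(y),\\
\pi_2(y)&:=\forall s\;\min(H_E(s),H_1(s)+1)\leqslant H_2(y),\\
\tau_i&:=(E\sqsubseteq D^i\imp\Term(E))\wedge(D^{3-i}\sqsubseteq D^i\imp\Term(D^{3-i})).
\end{aligned}
\end{equation}
Put $\chi_i:=\exists y\,\pi_i(y)$. Then $U+W$ proves $\Term(D^i)\imp\chi_i$ and $\chi_i\imp\tau_i$.

Argue in $U+W$ and let $H_E$ be bounded. By Lemma~\ref{lm:conv} it has a final value $h$. If some $H_i$ takes a value $\geqslant h$, then $\chi_i$ and $E\sqsubseteq D^i$ hold, so $E$ terminates.

Otherwise, by Lemma~\ref{lm:conv}, the $H_i$ have final values $h_i<h$. Then $\chi_1$ is equivalent to $h_2\leqslant h_1$, and $\chi_2$ to $h_1<h_2$. So exactly one $\chi_i$ holds, and for this $i$ we have $D^{3-i}\sqsubseteq D^i$. By $\tau_i$ the forest $D^{3-i}$ terminates. Hence $\chi_{3-i}$ holds as well, a contradiction.
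\end{proof}

\section{Relativization}

For $n>0$ the orderings $L_p$ depend on the oracle, whereas a progression needs an elementary ordering. Removing the oracle costs a factor $\omega$ for every two jumps, and this cost enters the exact condition. Put $j:=\lfloor n/2\rfloor$.

In a \emph{ranked forest} every node carries a \emph{rank} below $\omega^j$. The roots have a common rank, which the machine must announce before its first move. Roots have \emph{level} $0$. A child has the level of its parent if its rank is smaller, and the next level otherwise. Let $\BME_n$ be the schema
$$\text{``the levels in $E$ are bounded''}\imp\Term(E),\qquad E\text{ a ranked forest}.$$
If all ranks are $0$, level equals depth. So $\BME_n$ always includes the schema for forests of bounded height, and for $n\leqslant1$ it says nothing more.

A \emph{$k$-ordering} is an elementary function $L$ assigning to each binary string $s$ a linear ordering $L(s)$ of a subset of $\{0,\dots,|s|\}$ containing $0$. We require, provably in $\EA$, that $L(s\res t)$ is the restriction of $L(s)$ to $\{0,\dots,t\}$. We also write $L$ for $\bigcup_tL(X_k\res t)$. Thus a $0$-ordering is an elementary linear ordering. We call $L$ \emph{reversed} if every $L(s)$ is opposite to the natural order.

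An embedding is \emph{$k$-computable} if $\ISi_k$ proves that it preserves order and that a fixed algorithm with oracle $X_k$ computes its restriction to any given $\{0,\dots,b\}$. As usual, $\omega\cdot L$ consists of $L$ copies of $\omega$. The next lemma is a form of the classical jump inversion for linear orderings (see~\cite{AK}). We prove it by the method of true stages, in order to keep track of the induction used.

\begin{lemma}\label{lm:jump}
To each $(k+1)$-ordering $L$ one can assign, uniformly in parameters, a $k$-ordering $L'$ such that there are $(k+1)$-computable embeddings
\begin{itemize}
\item[(i)] $L\to L'$, fixing $0$;
\item[(ii)] $L'\to\omega+L$, if $L$ is reversed;
\item[(iii)] $L''\to\omega\cdot(1+L)$, if $k\geqslant1$.
\end{itemize}
\end{lemma}
\begin{proof}
Enumerate $X_{k+1}$ from $X_k$, and define guesses $r_t$ at its initial segments. Let $r_0$ be empty. If some $e$ with $r_t(e)=0$ has been enumerated by time $t$, take the least such $e$ and put $r_{t+1}=(r_t\res e)1$. Otherwise put $r_{t+1}=r_t0$. For any oracle the $r_t$ increase lexicographically, and each proper prefix of $r_t$ is $r_u$ for a unique $u<t$. We call these $u$ the \emph{ancestors} of $t$.

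Put $t$ into $L'$ if $|r_t|\in L(r_t)$. Insert it immediately below the ancestor $u$ for which $|r_u|$ is the successor of $|r_t|$ in $L(r_t)$, or at the top if there is no successor. By induction, $u\mapsto|r_u|$ maps $t$ and its ancestors in $L'$ isomorphically onto $L(r_t)$.

We now argue in $\ISi_{k+1}$. Call $t$ \emph{true} if $r_t$ is a segment of $X_{k+1}$. In that case all later guesses extend $r_t$, and the next longer segment is also a guess: either at once, or when $|r_t|$ is enumerated. By $\Sigma_{k+1}$-induction along a given segment, every segment is a guess. So the true elements of $L'$ form a copy of $L$, which proves (i).

Let $t\in L'$ and let $u\geqslant t$ be true. Among the true elements inserted by time $u$, let $h(t)$ be the $L'$-greatest one not above $t$, or $-\infty$ if there is none. We claim that nothing enters the interval $(h(t),t]$ after time $u$. The first element to do so would be placed immediately below one of its ancestors in this interval. That ancestor was inserted by time $u$ and is therefore true, contrary to the choice of $h(t)$. So $h(t)$ does not depend on $u$, and $(h(t),t]$ is finite and can be read off at time $u$.

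(ii) Let $L$ be reversed, and suppose $t$ is not true. Earlier true elements are ancestors of $t$, so they lie above it. Each later true element is placed immediately below an earlier true one, so by induction it also lies above $t$. Thus $h(t)=-\infty$. Map each such $t$ to the number of its predecessors, and the true elements to $L$.

(iii) Identify $L$ and $L'$ with their copies, so that $L\subseteq L'\subseteq L''$. For $t\in L''$ let $a$ be the greatest element of $L'$ not above $t$, and $c$ the greatest element of $L$ not above $a$; either may be $-\infty$. It suffices to show that the interval $(c,t]$ of $L''$ is finite and to compute it. Then we map $t$ to the point numbered $|(c,t]|$ in the $c$th copy of $\omega$. If $a=-\infty$, this has been done above.

Otherwise choose a true time $u'\geqslant a$ in the construction of $L'$. Every $b\in L'\cap(c,a]$ was inserted before $u'$ and is not true. So $r_b$ lies to the left of $r_{u'}$, and $b$ is never an ancestor after time $u'$, \emph{however the oracle $X_k\res u'$ is continued}. Consequently no later element is placed immediately below $b$ in any $L'(s)$ with $s\supseteq X_k\res u'$.

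In the construction of $L''$ choose a true time $u\geqslant t$ whose guess has length at least $u'$. As before, the first element to enter $(c,t]$ after $u$ would be placed immediately below a true element of this interval, that is, below some $b\in L'\cap(c,a]$. We have just excluded this. So $(c,t]$ can be read off at time $u$.

In each part the same true times serve for all arguments up to a given bound.
\end{proof}

\begin{lemma}\label{lm:suff}
Let $T$ be $\Sigma_{n+2}$-sound and $T+W\vdash\BME_n$. Then $C(T)\equiv S^\alpha$ for a limit element $\alpha$, of order type at most $\omega^{\lceil n/2\rceil+1}$, in an elementary well-ordering that does not depend on $S$.
\end{lemma}
\begin{proof}
Take $G_p$ and $L_p$ from the proof of Theorem~\ref{th:one}. Each $L_p$ is a reversed $n$-ordering. Applying Lemma~\ref{lm:jump} $n$ times, we obtain an elementary ordering $M_p$. Use (ii) for the first application if $n$ is odd, and (iii) for the remaining $j$ pairs. This gives $n$-computable embeddings
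$$L_p\to M_p\to\omega^j\cdot(\omega+L_p).$$
For even $n$ the summand $\omega$ can be replaced by $j$. Let $\alpha$ be a top element added to the ordered sum of the $M_p$. The $L_p$ are finite, so we have a well-ordering, and $\alpha$ is a limit with the stated bound. The first embedding turns $G_p$ into an $\alpha$-forest, and $C(T)\subseteq S^\alpha$ follows as before.

Now let $D$ be an $\alpha$-forest. We may raise all root labels to the largest of them. The labels of $D$ lie in a fixed finite list of summands. They therefore embed into $\omega^j\cdot K$, where $K$ is a sum of a fixed number of \emph{pieces}, each equal to $\omega$ or to some $L_p$. Rank the nodes by the $\omega^j$-coordinate. Whenever the level increases along a branch, the $K$-coordinate decreases. Let $D^{(i)}$ be the ranked copy of $D$ that executes only the moves closing nodes in the top $i$ pieces.

We show $T+W\vdash\Term(D^{(i)})$ by external induction on $i$. The case $i=0$ is trivial. By \eqref{eq:G} and $\BME_n$, the $L_p$ involved are provably finite. Suppose $D^{(i)}$ terminates. Every further node of $D^{(i+1)}$ descends from one of the finitely many nodes of $D^{(i)}$ through closed nodes in the next piece. The $K$-coordinates of these closed nodes are bounded in that piece, so they range over a finite set. Hence the levels in $D^{(i+1)}$ are bounded, and $\BME_n$ applies.

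Thus $T+W\vdash\Fin(\alpha)$, and Theorem~\ref{th:crit}(ii) completes the proof.
\end{proof}

For the converse we must find ranks in an arbitrary elementary linear ordering. Let $\Lambda_0$ be its domain, and let $\Lambda_{i+1}$ consist of the elements of $\Lambda_i$ that have no immediate predecessor in $\Lambda_i$. The set $\Lambda_i$ is $\Pi_{2i}$. So $X_n$ decides $\Lambda_0,\dots,\Lambda_j$ and finds immediate predecessors in $\Lambda_i$ for $i<j$.

The \emph{walk} from $\gamma$ starts at $\gamma_0=\gamma$. For $i=0,\dots,j-1$ it passes from $\gamma_i$ to immediate predecessors in $\Lambda_i$ as long as possible, reaching $\gamma_{i+1}\in\Lambda_{i+1}$ after $m_i$ steps. It need not stop. If it does, we put
$$b(\gamma):=\gamma_j,\qquad r(\gamma):=\omega^{j-1}m_{j-1}+\dots+m_0.$$
For $b\in\Lambda_j$ and $r=\omega^{j-1}m_{j-1}+\dots+m_0$, call $\gamma$ \emph{$r$-high over $b$} if it ends an increasing sequence consisting of $b$, then $m_{j-1}$ elements of $\Lambda_{j-1}$, then $m_{j-2}$ elements of $\Lambda_{j-2}$, and so on. In particular, $\gamma$ is $r(\gamma)$-high over $b(\gamma)$.

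\begin{lemma}\label{lm:walk}
The following are provable in $\ISi_n$.
\begin{itemize}
\item[(i)] If $\gamma'\prec\gamma$ and both walks stop, then either $b(\gamma')\prec b(\gamma)$, or $b(\gamma')=b(\gamma)$ and $r(\gamma')<r(\gamma)$.
\item[(ii)] If $\gamma$ is $r$-high over $b$ and $r'<r$, then some $\gamma'\prec\gamma$ is $r'$-high over $b$.
\item[(iii)] If $b\prec b'$ are in $\Lambda_j$ and $r<\omega^j$, then some $\gamma\prec b'$ is $r$-high over $b$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The element $\gamma_i$ is the greatest element of $\Lambda_i$ not above $\gamma$, so $\gamma_i'\preceq\gamma_i$. If $\gamma_j'=\gamma_j$, take the largest $i$ with $\gamma_i'\neq\gamma_i$. Then $m_i'<m_i$, and the higher coefficients agree.

If $c\prec a$, $c\in\Lambda_i$ and $a\in\Lambda_{i+1}$, where $i<j$, then $\Sigma_{2i+1}$-induction gives arbitrarily many elements of $\Lambda_i$ between $c$ and $a$. As the $\Lambda_i$ decrease, this yields (iii), which is trivial for $j=0$.

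For (ii), let $e$ be the largest exponent at which $r$ and $r'$ differ. Cut the sequence for $r$ after the terms with exponents $\geqslant e$ that $r'$ requires. If $e>0$, complete it with elements of $\Lambda_{e-1}$ below the first omitted term.
\end{proof}

For $j>0$ the conclusions of (ii) and (iii) are $\Sigma_{2j-1}$. By collection, $\ISi_n$ therefore also proves that the search for finitely many such elements at once succeeds.

The \emph{size} of a ranked forest at time $t$ is the ordinal $\omega^j\cdot l+r+1$, where $l$ is its largest level and $r$ is the rank of its roots. The size is $0$ until this rank is announced. For ranked forests we now let $H$ denote size, and interpret $\sqsubseteq$ accordingly.

Given an $\alpha$-forest $D$, raise its root labels to the largest of them. Let $D^*$ be the ranked copy of $D$ in which a node with label $\gamma$ has rank $r(\gamma)$. At the start, and before each move, $D^*$ performs a \emph{round} of walks, one for each new node. Unlike our earlier searches, a round need not end. Let $\Stall_D(y)$ be the $\Pi_{n+1}$-formula saying that $D^*$ stays in one and the same round from time $y$ on. Then
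\begin{equation}\label{eq:stall}
\ISi_n\vdash\Term(D^*)\imp\Term(D)\vee\exists y\,\Stall_D(y).
\end{equation}

\begin{lemma}\label{lm:size}
For every $\alpha$-forest $D$ and ranked forest $E$, the theory $\ISi_n+\Fin(\alpha)$ proves $\neg\exists y\,\Stall_D(y)$ and $E\sqsubseteq D^*\imp\Term(E)$.
\end{lemma}
\begin{proof}
Consider the $\alpha$-forest that follows $D^*$ but creates the new nodes before the round, each with a twin of the same label. It records each walk as a path below the twin, and closes the last node of the path when the walk stops. During a round there is always a next move. So the termination of this forest refutes $\exists y\,\Stall_D(y)$.

For the second claim we modify the forest $F$ of Lemma~\ref{lm:height}. It first waits for the root ranks of $E$ and $D^*$. If it waits forever and $E\sqsubseteq D^*$, then $E$ never moves. Otherwise put $\epsilon=0$ if the root rank of $E$ is at most that of $D^*$, and $\epsilon=1$ if not. A move of $E$ is postponed as long as it would leave $E$ larger in size than the simulated part of $D^*$. This ensures that, when a move involving level $l$ is executed, level $l+\epsilon$ is present in $D^*$.

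Let $b_l$ be the largest $b(\gamma)$ over the labels $\gamma$ at level $l$ of the simulated part of $D^*$. By Lemma~\ref{lm:walk}(i), $b(\gamma)$ never increases along a branch, and it decreases when the level increases. Hence $b_{l+1}\prec b_l$, and $b_0$ never changes. We maintain the following condition: once $b_{l+\epsilon}$ is defined, every open node of $E$ of level $l$ and rank $r$ has a representative whose label is $r'$-high over $b_{l+\epsilon}$ for some $r'\geqslant r$. For $\epsilon=0$ the additional roots of $F$, which carry the root label of $D$, satisfy this initially.

When $b_l$ with $l>0$ becomes defined or increases, $D^*$ is closing a node of level $l-1$ whose label $\gamma$ satisfies $b_l\prec b(\gamma)\preceq\gamma$. By Lemma~\ref{lm:walk}(iii) we can attach the required new representatives to the copy of this node. When a move of $E$ is executed, we close the representative. Labels for children on the same level are provided by Lemma~\ref{lm:walk}(ii), and for children on the next level by Lemma~\ref{lm:walk}(iii). So $F$ is an $\alpha$-forest. As before, $\Term(F)$ and $E\sqsubseteq D^*$ imply $\Term(E)$.
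\end{proof}

\begin{theorem}\label{th:main}
For every $n\geqslant0$ and all sound $S$ and $U$ the following are equivalent.
\begin{itemize}
\item[(i)] $U+\langle n+1\rangle_S\top\vdash\BME_n$.
\item[(ii)] For every $\Sigma_{n+2}$-sound $T\supseteq U$ we have $C^{n+1}_S(T)\equiv\Rfn^n(S)_\alpha$ for some elementary well-ordering and some $\alpha$ of order type at most $\omega^{\lceil n/2\rceil+1}$.
\item[(iii)] $C^{n+1}_S(U+\chi)$ is a stage for every true $\Sigma_{n+2}$-sentence $\chi$.
\end{itemize}
\end{theorem}
\begin{proof}
In view of Lemma~\ref{lm:suff}, only (iii)$\Rightarrow$(i) remains. Fix a ranked forest $E$. Given a triple, let $\pi_i^\circ,\tau_i^\circ$ be the formulas \eqref{eq:game} with $(D^i)^*$ in place of $D^i$ and sizes in place of heights. By Lemma~\ref{lm:size} we may apply Lemma~\ref{lm:fix} to
$$\pi_i(y):=\pi_i^\circ(y)\vee\Stall_{D^i}(y),\qquad\tau_i:=\tau_i^\circ\wedge\neg\exists y\,\Stall_{D^i}(y).$$
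For the resulting triple, $U+W$ refutes $\exists y\,\Stall_{D^i}(y)$, since this sentence implies $\tau_i$ and hence its own negation. Put $\chi_i:=\exists y\,\pi_i^\circ(y)$. By \eqref{eq:fix} and \eqref{eq:stall}, $U+W$ proves
$$\Term((D^i)^*)\imp\chi_i\qquad\text{and}\qquad\chi_i\imp\tau_i^\circ.$$

Argue in $U+W$. By Lemma~\ref{lm:conv}, applied to the largest level, each of our three ranked forests has a final size if its levels are bounded. Suppose the levels in $E$ are bounded, and let $h$ be its final size. If some $(D^i)^*$ reaches a size $\geqslant h$, then $\chi_i$ holds and $E$ terminates. Otherwise the two forests have final sizes $h_1,h_2<h$. As in Theorem~\ref{th:one}, exactly one $\chi_i$ holds, and $(D^{3-i})^*\sqsubseteq(D^i)^*$ for this $i$. Then $(D^{3-i})^*$ terminates and $\chi_{3-i}$ holds, a contradiction.
\end{proof}

We finish by locating this boundary among the usual fragments of arithmetic.

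\begin{corollary}\label{cor:pos}
Let $T$ be a $\Sigma_{n+2}$-sound extension of $\ISi_{n+2}$. There are an elementary well-ordering and an element $\alpha$ such that $C^{n+1}_S(T)\equiv\Rfn^n(S)_\alpha$ for all sound $S$. Moreover, $T$ is $\Sigma^0_{n+2}$-regular with respect to this ordering.
\end{corollary}
\begin{proof}
We check that $\ISi_{n+2}\vdash\BME_n$. By $\Sigma_{n+2}$-induction on $l$, in any forest there is a time after which no node of depth $<l$ is closed. Indeed, after such a time the nodes of depth $l$ form a fixed finite set, and the number of closed ones attains a maximum by $\ISi_{n+1}$. If the forest does not terminate, all these finite sets are nonempty.

Now let the levels be bounded by $h$, and assign $\omega^j\cdot(h-m)+r$ to a node of level $m$ and rank $r$. These ordinals decrease along branches. If the forest does not terminate, their maxima at successive depths form a $\Sigma_{n+2}$-definable infinite descending sequence in $\omega^{j+1}$. This is refuted by $j+1$ applications of the least number principle for $\Sigma_{n+2}$-formulas.

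So Lemma~\ref{lm:suff} applies. For regularity take $S=\EA$. Since $T\vdash\RFN_{\Sigma_{n+2}}(\EA)$, it has the same $\Sigma_{n+2}$-theorems as $C^{n+1}_\EA(T)\equiv\Rfn^n(\EA)_\alpha$. These are the $\Sigma_{n+2}$-theorems of $\Rfn^n_{\Sigma_{n+2}}(\EA)_\alpha$, by the conservation result of~\cite{Bek03} as stated in \cite[Section 6]{KB}.
\end{proof}

\begin{corollary}
For every sound $S$ there is a true $\Sigma_{n+2}$-sentence $\chi$ such that $C^{n+1}_S(\ISi_{n+1}+\chi)$ is not of the form $\Rfn^n(S)_\alpha$ for any elementary linear ordering.
\end{corollary}
\begin{proof}
We use the standard ordinal notations. An $(\omega+1)$-forest has bounded height provably in $\ISi_n$: distinguish cases on which roots are ever closed, and note that their children have finite labels. If $\ISi_{n+1}+W$ proved $\BME_n$, Theorem~\ref{th:crit}(ii) would therefore give $S^{\omega+1}\subseteq C(\ISi_{n+1})$. But $\ISi_{n+1}$ is $\Sigma^0_{n+2}$-regular with ordinal $\omega$, so $C(\ISi_{n+1})\equiv S^\omega$ by \cite{BV,KB}.\footnote{The towers $\omega_k$ in the arXiv version of~\cite{KB} are to be read with $\omega_0=1$, as in \cite[Section 4]{Kol}.} The sound theory $S^\omega$ would then prove its own consistency. So condition (i) of Theorem~\ref{th:main} fails for $U=\ISi_{n+1}$, and hence so does (iii).
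\end{proof}

Above $\PA$ the result can be stated without choosing an ordering.

\begin{corollary}
Let $T$ be a $\Sigma_{n+2}$-sound extension of $\PA$. Then $C^{n+1}_S(T)$ is the union of the theories $\Rfn^n(S)_\gamma$, taken over all elementary well-orderings and all $\gamma$ such that $T$ proves arithmetical transfinite induction below $\gamma$.
\end{corollary}
\begin{proof}
As in Corollary~\ref{cor:pos}, a non-terminating $\gamma$-forest yields a definable descending sequence of labels. So transfinite induction below $\gamma$ implies $\Fin(\gamma)$, and $S^\gamma\subseteq C(T)$ for every such $\gamma$. Conversely, for the ordering of Lemma~\ref{lm:suff} we have $C(T)\equiv\bigcup_{\gamma\prec\alpha}S^\gamma$. For each $\gamma\prec\alpha$, the theory $T$ embeds the predecessors of $\gamma$ definably into $\omega^{j+2}$, so it proves transfinite induction below $\gamma$.
\end{proof}

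\end{document}
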